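\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\H{\mathbb{H}}
\def\P{\mathbb{P}}
\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Pc{\mathcal{P}}
\def\Rc{\mathcal{R}}
\def\Vc{\mathcal{V}}
\def\bfC{\mathbf{C}}
\def\bfM{\mathbf{M}}
\def\bfZ{\mathbf{Z}}
\def\eps{\varepsilon}

\begin{document}

\title{Poisson thinning and the randomization method\\
for partially observed path-dependent optimal control}
\author{Claude}
\date{Autonomous unpublished manuscript}
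\maketitle

\begin{abstract}
Bandini, Cosso, Fuhrman and Pham proved that a partially observed control problem for a path-dependent stochastic equation has the same value as a randomized problem, in which one controls the intensity of a Poisson random measure. We give a short proof of this theorem under the same assumptions. By thinning a Poisson random measure, we write every randomized gain as an average of gains of ordinary controls on the original probability space. One inequality between the values is then immediate. The other follows by inserting an explicit intensity into the same identity. No martingale theory of point processes is needed. For completeness we also derive the extension to locally Lipschitz coefficients and the representation of the value by a constrained backward SDE.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of the equivalence theorem on which the randomization method for partially observed control rests, namely Theorem 3.1 of Bandini, Cosso, Fuhrman and Pham \cite{BCFP}.

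To describe the result, consider the controlled equation and the gain
\[
dX^\alpha_t=b_t(X^\alpha,\alpha)\,dt+\sigma_t(X^\alpha,\alpha)\,dB_t,
\qquad
J(\alpha)=\E\Big[\int_0^Tf_t(X^\alpha,\alpha)\,dt+g(X^\alpha)\Big].
\]
The coefficients may depend on the past of the state and of the control, and $\sigma$ may be degenerate. The Wiener process has two components, $B=(V,W)$, and the controller observes only $W$. The value $\upsilon_0$ is the supremum of $J$ over the controls adapted to $W$ with values in a Borel space $A$. After a change of probability, this formulation covers the classical problem with a noisy observation of the state, as well as financial models with latent factors; see \cite[Section 2.3]{BCFP}.

In the randomized problem, $\alpha$ is replaced by the step process of an independent Poisson random measure with intensity $dt\,\lambda(da)$. The controller may only multiply this intensity by a bounded positive predictable field $\nu$, through an equivalent change of probability. Let $J^\Rc(\nu)$ be the resulting gain and $\upsilon_0^\Rc$ its supremum. The theorem asserts that
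\begin{equation}\label{equality}
\upsilon_0=\upsilon_0^\Rc .
\end{equation}
Its interest is that the right-hand side can be represented by a backward stochastic differential equation (BSDE).

The method originates in \cite{Bou} for optimal switching, in \cite{KMPZ} for impulse control and in \cite{KP} for Hamilton--Jacobi--Bellman equations. For fully observed non-Markovian problems in weak form, \eqref{equality} is due to \cite{FP}. The proof in \cite{BCFP} uses a separate construction for each inequality. For $\upsilon_0^\Rc\le\upsilon_0$, the action space is lifted to the real line to remove the atoms of $\lambda$, and a point process with a given compensator is built by successive time changes and quantile transforms. For $\upsilon_0\le\upsilon_0^\Rc$, a control is discretized, its jump times and values are randomly perturbed, a small Poisson measure is added, and the compensator of the result is computed, projected and removed by a change of probability. Later papers reuse these constructions; see \cite{BCC} and \cite[Appendix A.1]{DKP}. The simplest account we know of is the survey \cite{Fu}. It treats the fully observed Markovian case, and it still relies on results on marked point processes developed for the purpose and on a technical appendix.

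Our proof uses one construction for both inequalities. Take a Poisson set $N$ of proposals $(t,a,u)$, each meaning ``switch to action $a$ at time $t$'', and accept a proposal when $u\le\nu_t(a)$. For each fixed realization of $N$ this rule is an ordinary admissible control $\alpha^N$. A direct computation gives
\begin{equation}\label{mixtureintro}
J^\Rc(\nu)=\E'\big[J(\alpha^N)\big],
\end{equation}
where $\E'$ averages over $N$. Hence $\upsilon_0^\Rc\le\upsilon_0$. Conversely, given a control $\alpha$ and a bounded metric $\rho$ on $A$, take
\begin{equation}\label{gibbsintro}
\nu^k_t(a)=k\,\frac{e^{-k\rho(\alpha_t,a)}}{\int_Ae^{-k\rho(\alpha_t,a')}\,\lambda(da')} .
\end{equation}
Proposals are then accepted at rate exactly $k$, and their marks concentrate near $\alpha_t$. So $\alpha^N$ approaches $\alpha$, and \eqref{mixtureintro} yields $J^\Rc(\nu^k)\to J(\alpha)$.

The tools are classical. Thinning is due to Lewis and Shedler \cite{LS} and Ogata \cite{Og}; see also the Poisson embedding in \cite{BM}. We identify the law of the thinned process by Mecke's formula \cite{LP}. Freezing an independent noise to obtain an admissible control is the idea of \cite[Lemma 4.1]{BCFP}, and the appendix of that paper also draws marks near the given control, from $\lambda$ restricted to small balls. The continuity of $J$ goes back to Krylov \cite{Kr}; see \cite{FP} for the path-dependent case. Decisions taken at Poisson times appear in \cite{DW} and, in connection with penalized BSDEs, in \cite{Li}. Our contribution is to reduce \eqref{equality} to \eqref{mixtureintro} and \eqref{gibbsintro}. No result of \cite{BCFP} is used in the proofs.

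Sections \ref{S:primal} and \ref{S:random} formulate the two problems and state the theorem. Section \ref{S:proof} contains the whole proof, followed by the extension to locally Lipschitz coefficients. Section \ref{S:bsde} derives the BSDE representation as a consequence.

\section{General formulation}\label{S:primal}

\subsection{Notation and assumptions}

Fix $T>0$. Let $\bfC_n$ be the space of continuous paths $x:[0,T]\to\R^n$, and put $x^*_t=\sup_{s\le t}|x(s)|$ and $\|x\|=x^*_T$. Let $\bfM_A$ be the set of Borel paths $[0,T]\to A$. The data are the action space $A$, functions $b,\sigma,f$ on $[0,T]\times\bfC_n\times\bfM_A$ with values in $\R^n$, $\R^{n\times(m+d)}$ and $\R$, a function $g:\bfC_n\to\R$, and an initial law $\pi_0$ on $\R^n$.

\medskip
\noindent{\bf (A1)}
\begin{itemize}
\item[(i)] $A$ is a Borel space, that is, it is homeomorphic to a Borel subset of a Polish space.
\item[(ii)] On any filtered probability space, $(b_t,\sigma_t,f_t)(X,\alpha)$ is progressive whenever $X$ is continuous and adapted and $\alpha$ is progressive.
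\item[(iii)] $g$ is continuous. If $\|x_k-x\|\to0$ and $a_k(t)\to a(t)$ for a.e.\ $t$, then $(b_t,\sigma_t,f_t)(x_k,a_k)\to(b_t,\sigma_t,f_t)(x,a)$ for a.e.\ $t$.
\item[(iv)] For some $L,r\ge0$ and all $t,x,x',a$,
\begin{align}
|b_t(x,a)-b_t(x',a)|+|\sigma_t(x,a)-\sigma_t(x',a)|&\le L\,(x-x')^*_t,\label{lip}\\
|b_t(x,a)|+|\sigma_t(x,a)|&\le L\,(1+x^*_t),\label{lin}\\
|f_t(x,a)|+|g(x)|&\le L\,(1+\|x\|^r).\notag
\end{align}
\item[(v)] $\pi_0$ has a finite moment of some order $p\ge\max(2,r)$.
\end{itemize}

\begin{Remark}
This is assumption (A1) of \cite{BCFP}, with (ii) and (v) in the weaker forms allowed by Remarks 2.1 and 2.4 there.
\end{Remark}

By (i), we may regard $A$ as a Borel subset of $[0,1]^{\mathbb N}$, with the metric
\[
\rho(a,a')=\sum_{i\ge1}2^{-i}|a^i-a'^{\,i}|\le1 .
\]
The letter $C$ denotes constants that depend only on the data. We write
\[
G(x,a)=\int_0^Tf_t(x,a)\,dt+g(x).
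\]
Then $|G(x,a)|\le C(1+\|x\|^p)$, and $G(x_k,a_k)\to G(x,a)$ for sequences as in (iii).

\subsection{The partially observed control problem}

A setting for this problem is a probability space $(\Omega,\Fc,\P)$ with a filtration $\F$ satisfying the usual conditions, an $\F$-Wiener process $B=(V,W)$ in $\R^{m+d}$, and an $\Fc_0$-measurable variable $x_0$ with law $\pi_0$. For every $\F$-progressive $A$-valued process $\alpha$, the equation
\begin{equation}\label{state}
dX_t=b_t(X,\alpha)\,dt+\sigma_t(X,\alpha)\,dB_t,\qquad X_0=x_0,
\end{equation}
has a unique continuous adapted solution $X^\alpha$ (see \cite[Theorem 14.23]{Jbook}), and \eqref{lin} gives the usual bound $\E\|X^\alpha\|^p\le C$.

Let $\Ac^W$ be the set of $A$-valued processes that are progressive for the completed filtration $\F^W$ of $W$. The gain and the value are
\[
J(\alpha)=\E\big[G(X^\alpha,\alpha)\big],\qquad \upsilon_0=\sup_{\alpha\in\Ac^W}J(\alpha).
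\]
As in \cite{Kr}, we equip $\Ac^W$ with the pseudometric $\tilde\rho(\alpha,\beta)=\E\int_0^T\rho(\alpha_t,\beta_t)\,dt$.

\section{The randomized control problem}\label{S:random}

\subsection{Formulation}

\noindent{\bf (A2)} \ $\lambda$ is a finite Borel measure on $A$ with full support, and $a_0$ is a point of $A$.

\medskip
Put $\ell(dt\,da)=dt\,\lambda(da)$ on $(0,T]\times A$. Let $\bfZ$ be the space of finite subsets of $(0,T]\times A$ whose points have distinct times. It becomes a Borel space when the points are listed in chronological order. For $z\in\bfZ$, let $z_{<t}$ be the set of its points with time less than $t$. Let $I_t(z)$ be the mark of its last point with time at most $t$, or $a_0$ if there is none.

A setting for the randomized problem is a complete probability space $(\hat\Omega,\hat\Fc,\hat\P)$ carrying three independent objects: a variable $\hat x_0$ with law $\pi_0$, a Wiener process $\hat B=(\hat V,\hat W)$, and a Poisson random measure $\hat\mu$ with intensity $\ell$. Points after time $T$ would play no role, and we view $\hat\mu$ as a random element of $\bfZ$. Let $\G=(\Gc_t)$ and $\H=(\Hc_t)$ be the completed filtrations generated by $(\hat W,\hat\mu)$ and by $(\hat x_0,\hat B,\hat\mu)$, respectively. Put $\hat I=I(\hat\mu)$, and let $\hat X$ be the $\H$-adapted solution of \eqref{state} with $(\hat x_0,\hat B,\hat I)$ in place of $(x_0,B,\alpha)$.

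The set $\Vc$ of randomized controls consists of the bounded $\Pc(\G)\otimes\Bc(A)$-measurable fields $\nu_t(a)>0$, where $\Pc(\G)$ is the predictable $\sigma$-algebra. Each $\nu\in\Vc$ defines a probability $\hat\P^\nu=\kappa^\nu_T\,\hat\P$, where
\begin{equation}\label{kappa}
\kappa^\nu_t=\exp\Big(\int_0^t\!\!\int_A(1-\nu_s(a))\,\lambda(da)\,ds\Big)\prod_{(s,a)\in\hat\mu,\ s\le t}\nu_s(a).
\end{equation}
(The fact that $\hat\E\kappa_T^\nu=1$ is the case $H=1$ of \eqref{law} below.) The gain and the value are
\[
J^\Rc(\nu)=\hat\E^\nu\big[G(\hat X,\hat I)\big],\qquad \upsilon_0^\Rc=\sup_{\nu\in\Vc}J^\Rc(\nu).
\]

\subsection{Equivalence of the two problems}

\begin{Theorem}[{\cite[Theorem 3.1]{BCFP}}]\label{main}
Under {\bf (A1)} and {\bf (A2)}, we have $\upsilon_0=\upsilon_0^\Rc$ for any choice of the two settings. In particular, this number is determined by $A,b,\sigma,f,g,\pi_0$.
\end{Theorem}

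The second assertion follows from the first, since $\upsilon_0$ does not involve $\lambda$, $a_0$ or the randomized setting, while $\upsilon_0^\Rc$ does not involve the original setting.

\section{Proof of Theorem \ref{main}}\label{S:proof}

We fix the two settings, which need not be related in any way. Section \ref{SS:prelim} contains two routine lemmas that allow us to argue path by path. Section \ref{SS:upper} proves \eqref{mixtureintro}, and Section \ref{SS:lower} applies it to the intensities \eqref{gibbsintro}.

\subsection{Two preliminary lemmas}\label{SS:prelim}

The first lemma is all that we need to know about the state equation.

\begin{Lemma}\label{L:sde}
{\rm(a)} $J$ is bounded and $\tilde\rho$-continuous on $\Ac^W$.

{\rm(b)} There are Borel functions $\Gamma_k:\R^n\times\bfC_{m+d}\times\bfZ\to\R$, depending only on the data, with the following property. In any setting for \eqref{state}, if $\zeta$ is a random element of $\bfZ$ and $\alpha=I(\zeta)$ is $\F$-adapted, then
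\[
\E|\Gamma_k(x_0,B,\zeta)|\le C,\qquad \Gamma_k(x_0,B,\zeta)\to G(X^\alpha,\alpha)\quad\text{in }L^1 .
\]
\end{Lemma}

\begin{proof}
Boundedness of $J$ follows from the moment bound. Put $c=(b,\sigma)$, $\bar B_t=(t,B_t)$ and $t_j=jT/k$. For $h\in L^p(0,T)$, let $\Pi_kh$ vanish on $[0,t_1]$ and equal, on $(t_j,t_{j+1}]$, the mean of $h$ over $(t_{j-1},t_j]$. Jensen's inequality gives $\int_0^t|\Pi_kh|^p\le\int_0^t|h|^p$ for every $t$. Moreover $\Pi_kh\to h$ in $L^p$, first for continuous $h$ and then by density. Consider
\[
X^k_t=x_0+\int_0^t\big(\Lambda_k\,c(X^k,\alpha^k)\big)_s\,d\bar B_s
\]
in two cases:
\begin{itemize}
\item[(a)] $\Lambda_k$ is the identity, and $\alpha^k\to\alpha$ holds $dt\otimes d\P$-a.e.;
\item[(b)] $\Lambda_k=\Pi_k$ and $\alpha^k=\alpha=I(\zeta)$.
\end{itemize}
Case (b) is an Euler scheme: on $(t_j,t_{j+1}]$ the integrand is constant and is computed from $X^k_{\cdot\wedge t_j}$ and $\zeta$. The map $(t,x,z)\mapsto(c_t,f_t)(x,I(z))$ is Borel, by (A1)-(ii) applied to $\bfC_n\times\bfZ$ with the constant Borel filtration. Hence $G(X^k,\alpha)=\Gamma_k(x_0,B,\zeta)$ for a Borel function $\Gamma_k$ that depends only on the data.

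Write $X=X^\alpha$. In both cases the Burkholder--Davis--Gundy inequality and Gronwall's lemma give $\E\|X^k\|^p\le C$. Adding and subtracting $\Lambda_kc(X,\alpha^k)$ and using \eqref{lip}, we also get
\[
\E\big[(X^k-X)_t^{*}\big]^p\le C\int_0^t\E\big[(X^k-X)_s^{*}\big]^p\,ds+C\,\E\int_0^T\big|\Lambda_kc(X,\alpha^k)-c(X,\alpha)\big|^p\,ds ,
\]
with the $p$-th powers taken inside the expectations. The last integrand is at most $C(1+\|X\|^p)$. So the last term tends to $0$, by (A1)-(iii) in case (a) and by the convergence of $\Pi_k$ in case (b). Gronwall's lemma gives $\E\|X^k-X\|^p\to0$.

Every subsequence therefore has a further subsequence along which $\|X^k-X\|\to0$ a.s.\ and $\sup_k\|X^k\|\in L^p$. By dominated convergence, $G(X^k,\alpha^k)\to G(X,\alpha)$ in $L^1$. This proves (b). It also proves (a), because $\tilde\rho$-convergent sequences have a.e.\ convergent subsequences.
\end{proof}

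Call a Borel function $v$ on $(0,T]\times\bfC_d\times\bfZ\times A$ \emph{causal} if
\[
v_t(w,z,a)=v_t(w_{\cdot\wedge t},z_{<t},a).
\]
We use the same word for functions of $(t,w)$ alone.

\begin{Lemma}\label{L:causal}
{\rm(a)} If $\nu\in\Vc$ is bounded by $M$, there is a causal $v$ with values in $(0,M]$ such that, almost surely, $\nu_t(a)=v_t(\hat W,\hat\mu,a)$ on $(0,T]\times A$.

{\rm(b)} If $\alpha\in\Ac^W$, there is a causal $A$-valued $\phi$ such that $\alpha_t=\phi_t(W)$, $dt\otimes d\P$-a.e.
\end{Lemma}

\begin{proof}
(a) The bounded fields that can be represented by a real causal function form a vector space closed under bounded monotone limits. This space contains $1_{(s,s']}(t)\,1_E\,1_{A'}(a)$ for $E\in\Gc_s$ and $A'\in\Bc(A)$, since $1_E$ is a.s.\ a Borel function of $(\hat W,\hat\mu)$ up to time $s$. By the monotone class theorem it contains $\nu$. Finally, replace any value of $v$ outside $(0,M]$ by $M$.

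(b) Each coordinate $\alpha^i$ agrees a.e.\ with the predictable process $\limsup_k k\int_{(t-1/k)^+}^t\alpha^i_s\,ds$. The argument of (a) represents this process as $\phi^i_t(W)$. Take $\phi=(\phi^i)_{i\geq1}$ where this sequence belongs to $A$, and $\phi=a_0$ elsewhere.
\end{proof}

\subsection{Proof of the inequality $\upsilon_0^\Rc\le\upsilon_0$}\label{SS:upper}

Given a finite nonatomic measure $\theta$ on a Borel space $E$, define a measure $\theta^*$ on the finite subsets of $E$ by
\[
\int h\,d\theta^*=\sum_{j\ge0}\frac1{j!}\int_{E^j}h(\{y_1,\dots,y_j\})\,\theta(dy_1)\cdots\theta(dy_j).
\]
A Poisson random measure $N$ with intensity $\theta$, defined on a space $(\Omega',\Fc',\P')$ and viewed as a set, has law $e^{-\theta(E)}\theta^*$. Expanding both sides and using $\frac1{l!}\binom lj=\frac1{j!\,(l-j)!}$, one obtains Mecke's formula (see \cite[Chapter 4]{LP}): for measurable $h\ge0$,
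\begin{equation}\label{mecke}
\E'\sum_{S\subset N}h(S,N\setminus S)=\int\E'\big[h(S,N)\big]\,\theta^*(dS).
\end{equation}

Fix $\nu\in\Vc$, with $M$ and $v$ as in Lemma \ref{L:causal}. Take $E=(0,T]\times A\times(0,M]$ and $\theta=\ell\otimes du$. After discarding a null set, the points of $N$ have distinct times. Given $w\in\bfC_d$, examine them in chronological order and apply the following rule:
\begin{quote}
accept $(t,a,u)$ if $u\le v_t(w,z,a)$, where $z$ is the set of time--mark pairs of the points accepted so far.
\end{quote}
Let $\xi(w,N)\in\bfZ$ be the final set of accepted pairs. The map $\xi$ is Borel, and the decisions up to time $t$ depend on $w$ only through $w_{\cdot\wedge t}$. Thus, \emph{for each fixed realization of $N$}, the step process
\begin{equation}\label{alphaN}
\alpha^N=I\big(\xi(W,N)\big)
\end{equation}
is right-continuous and $\F^W$-adapted on the original space $\Omega$. It therefore belongs to $\Ac^W$.

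\begin{Proposition}\label{P:mixture}
We have $J^\Rc(\nu)=\E'\big[J(\alpha^N)\big]$.
\end{Proposition}

\begin{proof}
{\bf Step 1: the law of the accepted points.} Fix $w$. For $z\in\bfZ$ put
\[
D(z)=\{(t,a,u)\in E:\ u\le v_t(w,z,a)\},
\]
and let $\bar S$ denote the projection of a set $S\subset E$ on $(0,T]\times A$. By causality, a subset $S$ of $N$ obeys the acceptance rule exactly when $S=N\cap D(\bar S)$. Hence, for Borel $H\ge0$,
\[
H(\xi(w,N))=\sum_{S\subset N}H(\bar S)\,1_{\{S\subset D(\bar S)\}}\,1_{\{(N\setminus S)\cap D(\bar S)=\emptyset\}} .
\]
Apply \eqref{mecke}, use $\P'(N\cap D=\emptyset)=e^{-\theta(D)}$, and integrate out the $u$-coordinates of $S$. This gives
\[
\E'H(\xi(w,N))=\int H(z)\,\exp\Big(-\int v_t(w,z,a)\,\ell(dt\,da)\Big)\prod_{(t,a)\in z}v_t(w,z,a)\;\ell^*(dz).
\]
The law of $\hat\mu$ is $e^{-T\lambda(A)}\ell^*$, so the density of $\xi(w,N)$ with respect to it is precisely the expression \eqref{kappa} for $\kappa_T^\nu$. Now $(\hat x_0,\hat B)$ is independent of $\hat\mu$ and has the same law as $(x_0,B)$. Integrating over this law, we obtain
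\begin{equation}\label{law}
\hat\E^\nu\big[H(\hat x_0,\hat B,\hat\mu)\big]=\E'\,\E\big[H(x_0,B,\xi(W,N))\big]
\end{equation}
for every Borel $H\ge0$ on $\R^n\times\bfC_{m+d}\times\bfZ$.

\smallskip
{\bf Step 2: the gains.} Put $\hat\Gamma_k=\Gamma_k(\hat x_0,\hat B,\hat\mu)$. Use \eqref{law} with $H=|\Gamma_k|$ and $H=|\Gamma_k-\Gamma_l|$. By Lemma \ref{L:sde}(b), applied on $\Omega$ for each fixed $N$, and by bounded convergence, $(\hat\Gamma_k)$ is a Cauchy sequence in $L^1(\hat\P^\nu)$. By the same lemma on $\hat\Omega$, it converges to $G(\hat X,\hat I)$ in probability under $\hat\P$, hence also under $\hat\P^\nu\ll\hat\P$. Therefore
\[
J^\Rc(\nu)=\lim_k\hat\E^\nu[\hat\Gamma_k]=\lim_k\E'\,\E\big[\Gamma_k(x_0,B,\xi(W,N))\big]=\E'\big[J(\alpha^N)\big].\qedhere
\]
\end{proof}

Since $J(\alpha^N)\le\upsilon_0$ for every $N$, it follows that $\upsilon_0^\Rc\le\upsilon_0$.

\subsection{Proof of the inequality $\upsilon_0\le\upsilon_0^\Rc$}\label{SS:lower}

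For $k\ge1$ and $y,a\in A$, set
\[
q_k(y,a)=\frac{e^{-k\rho(y,a)}}{\int_Ae^{-k\rho(y,a')}\,\lambda(da')},
\qquad
\eps_k(y)=\int_A\rho(y,a)\,q_k(y,a)\,\lambda(da).
\]
As $\rho\le1$, we have $0<q_k\le e^k/\lambda(A)$ and $\eps_k\le1$. Splitting the integral at $\rho(y,a)=2\delta$ gives, for every $\delta>0$,
\[
\eps_k(y)\le2\delta+\frac{e^{-2k\delta}\,\lambda(A)}{e^{-k\delta}\,\lambda\{a:\rho(y,a)<\delta\}} .
\]
The denominator is positive because $\lambda$ has full support. Hence $\eps_k\to0$ pointwise.

Fix $\alpha\in\Ac^W$. By Lemmas \ref{L:causal}(b) and \ref{L:sde}(a), we may assume that $\alpha_t=\phi_t(W)$ with $\phi$ causal. Define
\[
v^k_t(w,a)=k\,q_k(\phi_t(w),a),\qquad \nu^k_t(a)=v^k_t(\hat W,a).
\]
The field $\nu^k$ is positive and bounded. It is predictable because $t\mapsto\hat W_{\cdot\wedge t}$ is continuous and adapted. Thus $\nu^k\in\Vc$. Let $\alpha^{k,N}$ be the corresponding controls \eqref{alphaN}, with $M=ke^k/\lambda(A)$.

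Since $v^k$ does not depend on $z$, for fixed $\omega\in\Omega$ the accepted points are simply the points of $N$ in a fixed region. The accepted pairs thus form a Poisson process of rate $k$ in which a point at time $s$ has a mark with law $q_k(\alpha_s,a)\lambda(da)$. With probability $e^{-kt}$ there is no point in $(0,t]$. The time $s$ of the last such point has density $ke^{-k(t-s)}$ on $(0,t]$. By the triangle inequality,
\[
\E'\rho(\alpha^{k,N}_t,\alpha_t)\le e^{-kt}+\int_0^tke^{-k(t-s)}\big[\eps_k(\alpha_s)+\rho(\alpha_s,\alpha_t)\big]\,ds .
\]
Put $\Delta(h)=\E\int_0^{(T-h)^+}\rho(\alpha_s,\alpha_{s+h})\,ds\le T$. Integrating over $t$ and $\omega$, we get
\begin{equation}\label{tracking}
\E'\tilde\rho(\alpha^{k,N},\alpha)\le\frac1k+\E\int_0^T\eps_k(\alpha_s)\,ds+\int_0^\infty e^{-u}\Delta(u/k)\,du .
\end{equation}
Continuity of translations in $L^1$, applied to each coordinate of each path of $\alpha$, shows that $\Delta(h)\to0$ as $h\downarrow0$. So the right-hand side of \eqref{tracking} tends to $0$ by dominated convergence.

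Let $\eps>0$. Since $J$ is bounded and continuous at $\alpha$, there is a constant $c_\eps$ such that $|J(\beta)-J(\alpha)|\le\eps+c_\eps\tilde\rho(\beta,\alpha)$ for all $\beta\in\Ac^W$. Proposition \ref{P:mixture} then gives
\[
|J^\Rc(\nu^k)-J(\alpha)|\le\eps+c_\eps\,\E'\tilde\rho(\alpha^{k,N},\alpha).
\]
Hence $J(\alpha)=\lim_kJ^\Rc(\nu^k)\le\upsilon_0^\Rc$. This completes the proof of Theorem \ref{main}. \qed

\begin{Remark}
Step 1 of Proposition \ref{P:mixture} replaces the construction in \cite[Lemma 4.3]{BCFP}. Marks are accepted or rejected but never moved, so atoms of $\lambda$ need no special treatment. Estimate \eqref{tracking} replaces \cite[Proposition A.1]{BCFP} and the density theorem for step controls on which it relies. The kernel $q_k$ is bounded and positive even if $A$ is not compact, so $\alpha$ need not be discretized and no second Poisson measure is added. Finally, the fields $\nu^k$ live in the given randomized setting, so the invariance result \cite[Proposition 3.1]{BCFP} becomes a consequence of the theorem.
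\end{Remark}

\subsection{Extension to locally Lipschitz coefficients}

\noindent{\bf (A3)} \ Assumption {\bf (A1)} holds with $p>r$, except that \eqref{lip} is only required locally: for every $R>0$ it holds with a constant $L_R$ whenever $x^*_t,(x')^*_t\le R$.

\begin{Theorem}[{\cite[Theorem 4.1]{BCFP}}]\label{mainloc}
Theorem \ref{main} remains true under {\bf (A2)} and {\bf (A3)}.
\end{Theorem}

\begin{proof}
As in \cite{BCFP}, we truncate. Equation \eqref{state} is still well posed, and its moment bound uses only \eqref{lin}. Let $P_R$ be the projection of $\R^n$ onto the closed ball of radius $R$. The coefficients $(b_t,\sigma_t)(P_R\circ x,a)$ satisfy (A1), with the same constant in \eqref{lin}. The truncated solution coincides with $X^\alpha$ on $\{\|X^\alpha\|<R\}$. By the H\"older and Markov inequalities, truncation changes $J(\alpha)$ by at most
\[
C\,\P(\|X^\alpha\|\ge R)^{1-r/p}\le CR^{r-p},
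\]
uniformly in $\alpha$. The same bound holds for $J^\Rc(\nu)$, uniformly in $\nu$. Indeed, under $\hat\P^\nu$ the variable $\hat x_0$ has law $\pi_0$, and $\hat B$ is an $\H$-Wiener process by Girsanov's theorem. Apply Theorem \ref{main} to the truncated problems and let $R\to\infty$.
\end{proof}

\section{The BSDE representation}\label{S:bsde}

For completeness we show how the equality of values leads to the BSDE of \cite{BCFP}. That paper uses penalization. We follow instead the supermartingale argument of El Karoui and Quenez \cite{EQ}, and claim no novelty for this section.

Assume (A2), (A3) and $p\ge2r$. We work in the randomized setting and drop the hats. Let $F$ be the $\G$-optional projection of $f_t(X,I)$, and let $\eta=\E[g(X)\mid\Gc_T]$. Consider
\begin{equation}\label{bsde}
Y_t=\eta+\int_t^TF_s\,ds+K_T-K_t-\int_t^TZ_s\,dW_s-\int_t^T\!\!\int_AU_s(a)\,\mu(ds\,da),\qquad U\le0 .
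\end{equation}
In a solution, $Y$ is c\`adl\`ag and $\G$-adapted with $\sup_t|Y_t|\in L^2$. The processes $Z\in L^2(d\P\otimes dt)$ and $U\in L^2(d\P\otimes d\ell)$ are predictable. The process $K$ is c\`adl\`ag, predictable and nondecreasing, with $K_0=0$ and $K_T\in L^2$. A solution is minimal if its component $Y$ lies below that of every other solution.

We use two standard facts. First, $\kappa^\nu$ is a $\G$-adapted square integrable $\H$-martingale, and under $\P^\nu$ the process $B$ is an $\H$-Wiener process while $\mu$ has compensator $\nu\ell$ (Girsanov's theorem, see \cite{Jbook}). Second, every square integrable $\G$-martingale starting at $0$ has the form $\int Z\,dW+\int U\,d(\mu-\ell)$, with unique square integrable predictable integrands (see \cite{TL}).

\begin{Theorem}[{\cite[Theorem 5.1]{BCFP}}]
Equation \eqref{bsde} has a unique minimal solution. It satisfies $Y_0=\upsilon_0$ and
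\begin{equation}\label{Yformula}
Y_t=\esssup_{\nu\in\Vc}\E^\nu\Big[\eta+\int_t^TF_s\,ds\,\Big|\,\Gc_t\Big].
\end{equation}
\end{Theorem}

\begin{proof}
Define $Y$ by \eqref{Yformula}. By Bayes' rule, an $\Hc_s$-measurable variable has the same conditional expectation given $\Gc_s$ under $\P$ and under $\P^\nu$. We may therefore replace $\eta$ and $F_s$ in \eqref{Yformula} by $g(X)$ and $f_s(X,I)$. This gives $Y_0=\upsilon_0^\Rc=\upsilon_0$, by Theorem \ref{mainloc}. Together with the moment bound $\E^\nu[\|X\|^r\mid\Hc_t]\le C(1+(X^*_t)^r)$, it also gives
\begin{equation}\label{Ybound}
|Y_t|\le C\,\E\big[1+\|X\|^r\mid\Gc_t\big].
\end{equation}

Put $S_t=Y_t+\int_0^tF_s\,ds$, so that $S_t=\esssup_\nu\E^\nu[S_T\mid\Gc_t]$. These conditional expectations depend only on the values of $\nu$ after time $t$. Controls may be concatenated at $t$ and selected according to an event of $\Gc_t$. Hence the family is directed upwards, and $S$ is a supermartingale under every $\P^\nu$. Its right limit $S_{t+}$ along rationals is at most $S_t$ and dominates every $\E^\nu[S_T\mid\Gc_t]$. So $S$ has a c\`adl\`ag version, and $\sup_t|S_t|\in L^2$ by \eqref{Ybound} and Doob's inequality.

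The Doob--Meyer decomposition under $\P$ and martingale representation now give unique square integrable predictable $Z,U,K$, with $K$ of finite variation and $K_0=0$, such that
\[
S=S_0+\int Z\,dW+\int U\,d\mu-K .
\]
This is the equation in \eqref{bsde}. For $\nu\in\Vc$, rewrite it as
\begin{equation}\label{decomp}
S=S_0+\Big[\int Z\,dW+\int U\,d(\mu-\nu\ell)\Big]-\Big[K-\int\nu U\,d\ell\Big].
\end{equation}
The first bracket is a $\P^\nu$-martingale, because $\nu$ is bounded and $\kappa_T^\nu\in L^2$. By uniqueness of the Doob--Meyer decomposition, the second bracket is nondecreasing. Taking $\nu=1/k$ and letting $k\to\infty$ shows that $K$ is nondecreasing. Taking $\nu=1+k1_{\{U>0\}}$ and letting $k\to\infty$ shows that $U\le0$. Thus $(Y,Z,U,K)$ is a solution.

For any other solution, the analogue of \eqref{decomp} shows that $Y'+\int_0^\cdot F_s\,ds$ is a supermartingale under every $\P^\nu$, with terminal value $S_T$. Hence $Y'\ge Y$. Finally, $Y$ determines $Z$, $U$ and $K$ by the uniqueness noted above.
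\end{proof}

\end{document}
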